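\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\bigskip\noindent{\em Proof.} }
\title{Ascending biliaisons of subcanonical schemes of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every subcanonical curve in $\PP^4$ is obtained by strictly ascending complete-intersection biliaisons from a subcanonical curve of least degree in its biliaison class, and that these minimal curves all have the same Hilbert function. The same holds in codimension $3$ in any $\PP^N$, $N\ge4$. This removes the arithmetically Cohen--Macaulay hypothesis from theorems of Hartshorne and of Migliore and Nagel. An example shows that the result fails in every higher codimension.
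\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Hartshorne \cite[4.2]{H} proved that a general arithmetically Gorenstein (AG) curve in $\PP^4$ is obtained from a line by strictly ascending CI-biliaisons. Hartshorne, Sabadini and Schlesinger \cite{HSS} treated general AG sets of points in $\PP^3$. Migliore and Nagel \cite{MN} then proved the result for every AG subscheme of codimension $3$ of a projective space.

Call a scheme $Y\subseteq\PP^N$ {\em subcanonical} if it is equidimensional and locally Cohen--Macaulay, with $\omega_Y\cong\OO_Y(m)$ for some $m$. The AG schemes of positive dimension are the subcanonical schemes that are arithmetically Cohen--Macaulay (ACM). In this paper we drop the ACM condition. This brings in, for example, all elliptic curves and all projected canonical curves in $\PP^4$, the curves $mH-K$ on any smooth surface in $\PP^4$, and all Calabi--Yau threefolds in $\PP^6$.

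Recall that $Y'$ is obtained from $Y$ by a {\em CI-biliaison} of height $h$ if $\II_{Y',X}\cong\II_{Y,X}(-h)$ for a complete intersection $X$ of dimension one more. It is {\em strictly ascending} if $h>0$ and {\em strictly descending} if $h<0$. These operations generate even CI-liaison \cite[4.4]{GD}.

\st{Theorem.} {\em Fix an even} CI-{\em liaison class of codimension $3$ in $\PP^N$, $N\ge4$. Call a subcanonical member} minimal {\em if its degree is least among the subcanonical members.}
\begin{itemize}
\item[a)] {\em Every subcanonical member is obtained from a minimal one by strictly ascending} CI-{\em biliaisons, all intermediate schemes being subcanonical.}
\item[b)] {\em A subcanonical member is minimal if and only if it admits no strictly descending} CI-{\em biliaison to any scheme.}
\item[c)] {\em The minimal members all have the same Hilbert function, the same deficiency modules, and the same value $m_0$ of $m$. Any other subcanonical member has $m=m_0+2h$ with $h>0$, and its deficiency modules are shifted $h$ places to the right.}
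\end{itemize}

In the class of a line in $\PP^4$, part a) gives back the theorem of \cite{H}, in the form proved in \cite{MN}. For the other classes it is an analogue of the Lazarsfeld--Rao property of codimension $2$ (see \cite{MDP}, \cite{HR}, and \cite{MD} for subcanonical space curves). We compare subcanonical members with each other, but the links joining them may pass through arbitrary schemes.

Section 1 reviews resolutions and links. In Section 2 we attach to a subcanonical scheme a rank function at each point of $\PP^N$, which controls its descending biliaisons. In Section 3 we show that under liaison this function changes by an amount independent of the point. Section 4 contains the proof of the theorem. In Section 5 we give a licci AG scheme of codimension $4$ with no strictly descending CI-biliaison.

Several tools come from elsewhere. The map $\iota$ of Section 2 is the Lagrangian embedding of Eisenbud, Popescu and Walter \cite{EPW}. The biliaisons of $(2.2)$ are global forms of the tight double links of Kustin and Miller \cite{KM}; they are used in \cite{H}, and for Pfaffian varieties in \cite{KK}. Generic links are due to Huneke and Ulrich \cite{HU}. The ideal $J$ of Section 3 was suggested by the linkage invariants of perfect ideals of Guerrieri, Ni and Weyman \cite{GNW}.

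\section{Resolutions and links}

Let $k$ be an algebraically closed field, let $R=k[x_0,\dots,x_N]$ with $N\ge4$, and let $\mm$ be the irrelevant ideal, which we call the {\em vertex} of $\Spec R$. Let $A$ be $R$ or a polynomial ring over $R$.

\st{Definition.} A {\em frame} $\FF$ of an ideal $I\subseteq A$ of height $3$ is an exact sequence of finitely generated modules
\[
0\to F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{f}I\to0
\]
with $F_1,F_3$ free, $F_2$ reflexive, and $\Ext^1(F_2,A)=\Ext^1(F_2^*,A)=0$.

\bigskip
The dual of a frame resolves the canonical module $\Omega=\Ext^3(A/I,A)$. Conversely, if $I$ is unmixed, surjections $F_1\to I$ and $F_3^*\to\Omega=\Ext^1(\ker f,A)$ determine a frame. Indeed, the corresponding extension $F_2$ has $\Ext^1(F_2,A)=0$ and satisfies $S_3$, which gives the other conditions. It follows that two frames of $I$ become isomorphic after adding {\em trivial summands} $A\xrightarrow{\sim}A$ to $d_2$ and $d_3$.

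Choose $c:\wedge^2F_1\to F_2$ with $d_2c(u\wedge v)=f(u)v-f(v)u$. It is unique modulo the image of $d_3$. Define $\mu:F_1\otimes F_2\to F_3$ and $\tau:\wedge^3F_1\to F_3$ by
\begin{align}
d_3\mu(u,e)&=f(u)e-c(u\wedge d_2e),\label{mu}\\
d_3\tau(u\wedge v\wedge w)&=f(u)c(v\wedge w)-f(v)c(u\wedge w)+f(w)c(u\wedge v).\label{tau}
\end{align}

Let $K=A^3$, and let $\alpha:K\to F_1$ be a map such that $g=f\alpha$ is a regular sequence not generating $I$. Write $\partial$ for its Koszul differential, and put $\alpha_2=c\circ\wedge^2\alpha$, $\alpha_3=\tau\circ\wedge^3\alpha$. The mapping cone construction of \cite{PS} gives a frame $\FF^\alpha$ of the linked ideal $I'=(g):I$, namely
\begin{equation}\label{cone}
\begin{gathered}
0\to F_1^*\xrightarrow{d_3'}F_2^*\oplus K^*\xrightarrow{d_2'}F_3^*\oplus\wedge^2K^*\xrightarrow{f'}I'\to0,\\
d_3'\xi=(\xi d_2,\xi\alpha),\quad
d_2'(\sigma,\lambda)=(\sigma d_3,\sigma\alpha_2-\lambda\partial),\quad
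f'(\nu,\beta)=\nu\alpha_3-\beta\partial.
\end{gathered}
\end{equation}
Here $\wedge^3K^*$ is identified with $A$, and $I'/(g)\cong\Omega$.

\st{Lemma 1.1.} {\em If $\eta$ is an element of a canonical module $\omega$ of a Cohen--Macaulay ring $C$, then each component of $\Supp(\omega/C\eta)$ has codimension $\le1$.}

\pf Otherwise, after localizing, $\eta:C\to\omega$ is a map between modules of depth $\ge2$ that is an isomorphism on the punctured spectrum but not at the closed point. This is impossible.

\st{Lemma 1.2.} {\em Let $0\to C\to E\to F\to C$ be a free resolution of $C/I$ over a regular local ring $C$, where $I$ has height $3$ or $I=C$. Then $(d_2,\mu):E\to F\oplus F^*$ is split injective. If $I\ne C$ and the resolution is minimal, then $\mu:E\to F^*$ is an isomorphism.}

\pf By \eqref{mu}, $\mu(u,d_31)=f(u)$ and $\mu(d_2e,e')=-\mu(d_2e',e)$. So, up to signs, $\mu$ defines a map from the resolution to its dual that is the identity at both ends. It induces an isomorphism $C/I\to\Ext^3(C/I,C)$, and is therefore a homotopy equivalence. This proves the second statement.

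For the first, tensor with the residue field. A vector killed by $d_2$ and $\mu$ is a boundary $\lambda d_3(1)$, with $\lambda f=0$. If $I=C$, then $\lambda=0$. If $I\ne C$, then $d_3(1)=0$, because its entries generate $I$.

\st{Lemma 1.3.} {\em Let $\FF$ be a frame of an unmixed ideal $I\subseteq\mm$, localized at $\mm$. Suppose $\eta\in\Omega$ generates $\Omega$ on the punctured spectrum of $R_\mm$.}
\begin{itemize}
\item[a)] {\em We have $\eta\notin\mm\Omega$ and $\Omega/R_\mm\eta\cong H^3_\mm(F_2)$.}
\item[b)] {\em Suppose $R_\mm/I$ is not Cohen--Macaulay. If $\sigma\in F_2^*$ maps $d_3F_3$ into $\mm$, then it maps $c(\wedge^2F_1)$ into $\mm$.}
\end{itemize}

\pf a) Since $\Omega$ has depth $\ge2$, it is identified with the ring of functions on the punctured spectrum of $R_\mm/I$, with $\eta$ corresponding to $1$. If $\eta\in\mm\Omega$, then $\Omega=\mm\Omega$, which is absurd. The quotient is $H^1_\mm(R/I)\cong H^3_\mm(F_2)$.

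b) Suppose not, and link by a general $\alpha$, so that $\sigma\alpha_2$ takes a unit value on the product of the first two basis vectors of $K$. The relation $f'd_2'(\sigma,0)=0$ gives $g_3\in\mm I'+(g_1,g_2)$. Let $w\in I'$ represent $\eta$. For general $\lambda\in k$, the ideal ${\mathfrak b}=(g_1,g_2,g_3+\lambda w)$ links $I'$ to an ideal $I''$ with canonical module $I'/{\mathfrak b}$. This ideal is proper, since $R_\mm/I'$ is not Cohen--Macaulay. Now $w$ generates $I'/{\mathfrak b}$ on the punctured spectrum and lies in $\mm(I'/{\mathfrak b})$. This contradicts a) for $I''$.

\section{The rank function of a subcanonical scheme}

Let $Y\subseteq\PP^N$ be subcanonical of codimension $3$, with homogeneous ideal $I$ and $\omega_Y\cong\OO_Y(m)$. As in \cite{H}, let $s$ be the least degree of a form in $I$, and let $q=m+N$. We have $\Omega\cong H^0_*(\OO_Y)(q+1)$. Fix such an isomorphism, and let $\eta$ correspond to $1$.

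Take a graded frame of $I$ and a homogeneous $c$. By $(1.3)$, $\eta$ lifts to a basis element of $F_3^*$, also written $\eta$. Put $L=\ker\eta\subseteq F_3$, $E=F_2/d_3L$ and $F=F_1$. Then
\[
0\to R(-q-1)\to E\to F\to I\to0
\]
is exact, and $E$ is locally free off the vertex. Let $e_0\in E$ be the image of $1$. Put
\[
W=F\oplus F^*(-q-1),\qquad \iota=(d_2,\eta\mu):E\to W.
\]

Let $p$ be a point of $\PP^N\setminus Y$, not necessarily closed, and choose homogeneous coordinates for it. Let $V=F\otimes k(p)$, and let $Z\subseteq V$ be the kernel of $f$. There is an alternating form $\varphi=\varphi_p$ on $Z$, defined by
\[
c(u\wedge v)=\varphi(u,v)e_0.
\]
By \eqref{mu}, the image of $\iota$ at $p$ is
\[
E(p)=\{(u,\xi)\mid u\in Z,\ \xi|_Z=\varphi(u,\cdot)\}.
\]

Let $V_n\subseteq V$ and $W_{\le n}\subseteq W\otimes k(p)$ be spanned by the basis elements of degree $\le n$, and put $Z_n=Z\cap V_n$. Thus $(u,\xi)\in W_{\le n}$ means that $u\in V_n$ and $\xi(V_{q-n})=0$, and
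\[
W_{\le n}/W_{\le n-1}=V_n/V_{n-1}\oplus(V_{q+1-n}/V_{q-n})^*.
\]
Put $\varepsilon_p(n)=0$ if all forms in $I_n$ vanish at $p$, and $\varepsilon_p(n)=1$ otherwise.

\st{Definition.} The {\em rank function} of $Y$ at $p$ is
\[
\rho_p(n)=\varepsilon_p(n)+\varepsilon_p(q-n)+\rank(\varphi_p|_{Z_n\times Z_{q-n}}).
\]
We write $G_n(p)$ for the image of $E(p)\cap W_{\le n}$ in $W_{\le n}/W_{\le n-1}$. We say that $G_n(p)$ is {\em constant} if this subspace is defined over $k$.

\bigskip
Clearly $\rho_p(n)=\rho_p(q-n)$. A vector $u\in Z_n$ is the first component of an element of $E(p)\cap W_{\le n}$ if and only if $\varphi(u,Z_{q-n})=0$. The second component is then unique, except that we may add a multiple of $f$ when $\varepsilon_p(q-n)=0$. Hence
\begin{equation}\label{dim}
\dim E(p)\cap W_{\le n}=\dim V_n+1-\rho_p(n).
\end{equation}
Changing $c$ changes $\iota$ by a graded automorphism of $W$, and a redundant generator of $I$ adds a constant summand to $E(p)$. So neither $\rho_p$ nor the constancy of $G_n(p)$ depends on the frame. In this section and in Section 4 we take $F$ minimal.

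At the generic point $o$ of $\PP^N$ we have, for $n\le q/2$,
\begin{equation}\label{gen}
\rho_o(n)\ge2\ \text{ if } s\le n,\qquad
\rho_o(n)=1\ \text{ if } n<s\le q-n,\qquad
\rho_o(n)=0\ \text{ if } q-n<s.
\end{equation}

\st{Lemma 2.1.} {\em Let $p$ be the generic point of a prime divisor $D$.}
\begin{itemize}
\item[a)] {\em If $u,v\in F$ are homogeneous and $f(u),f(v)$ vanish on $D$, then $\varphi_p(u,v)$ is the value at $p$ of a form of degree $\deg u+\deg v-q-1$.}
\item[b)] {\em If $a+b=q$, $a\le b$, and $I_b$ vanishes on $D$, then $\rho_p(n)=0$ for $a\le n\le b$, and $G_n(p)$ is constant for $a<n\le b$.}
\end{itemize}

\pf Let $g$ be the equation of $D$. The relation $f(u)v-f(v)u$ is $g$ times a relation. So $c(u\wedge v)=ge+\beta e_0$ with $e\in E$ and $\beta\in R$ homogeneous, which proves a). In b), it follows that $\varphi$ vanishes on $V_n\times V_{q-n}$, and that $G_n(p)$ is the graph of a matrix with entries in $k$.

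\st{Lemma 2.2.} {\em If $Y$ is not a complete intersection, the following are equivalent.}
\begin{itemize}
\item[1)] {\em $Y$ admits a strictly descending} CI-{\em biliaison.}
\item[2)] {\em There are homogeneous $u_1,u_2\in F$ with $\deg u_1+\deg u_2\le q$, such that $\varphi_p(u_1,u_2)\ne0$ at every point $p$ of codimension $\le2$ where $f(u_1)$ and $f(u_2)$ vanish.}
\item[3)] {\em $Y$ admits a strictly descending} CI-{\em biliaison to a subcanonical scheme.}
\end{itemize}

\pf Suppose $f(u_1),f(u_2)$ define a complete intersection $X$ of codimension $2$. By \eqref{mu} and \eqref{tau}, the rule $f(w)\mapsto\eta\tau(u_1\wedge u_2\wedge w)$ gives a homomorphism $\theta:I/I_X\to R/I_X$ of degree $d=\deg u_1+\deg u_2-q-1$. We view it as an element of the total quotient ring. Its value at $p\in X\setminus Y$ is $\varphi_p(u_1,u_2)$. Complete $f(u_1),f(u_2)$ to a regular sequence in $I$ and apply \eqref{cone}. Since $\eta$ generates $\Omega$ off the vertex, we find that $1$ and $\theta$ generate the sheaf ${\mathcal H}om(\II_{Y,X},\OO_X)$.

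$2)\Rightarrow3)$. By $(2.1a)$, $f(u_1)$ and $f(u_2)$ have no common factor. By hypothesis $\theta$ is a nonzerodivisor of degree $d<0$. Its image defines a subscheme $Y'$ with $\II_{Y',X}\cong\II_{Y,X}(-d)$, nonempty because $Y$ is not a complete intersection. This ideal sheaf is maximal Cohen--Macaulay, so $Y'$ is locally Cohen--Macaulay of codimension $3$. Its dual is generated by $\theta^{-1}$ and $1$. Hence $\omega_{Y'}$ is generated by the class of $\theta^{-1}$, and $Y'$ is subcanonical.

$3)\Rightarrow1)$ is clear.

$1)\Rightarrow2)$. Let the biliaison be given on $X$ by a nonzerodivisor $\psi$ of negative degree. Locally on $X$ we have $\psi\in\OO_X+\OO_X\theta$.

Suppose $d\ge0$. Then $\psi$ is regular on the closure $\widetilde X$ of the graph of $\theta$ in the total space of $\OO_X(d)$. Given a closed point $p\in X\setminus Y$, choose a form $g$ of degree $d$ with $g(p)=\theta(p)$. The graph of $g$ meets $\widetilde X$ in a complete set, of dimension $\ge\dim X-1\ge1$ at $p$. Having negative degree, $\psi$ vanishes at $p$. Since $p$ is arbitrary, this is a contradiction.

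So $d<0$. If $\theta$ vanished on a reduced component of $X$, then $\psi$ would be regular there, and so would vanish there too. This proves 2).

\st{Proposition 2.3.} {\em Suppose $Y$ is not a complete intersection and admits no strictly descending} CI-{\em biliaison. Let $s\le a\le q/2$ and $b=q-a$. Then one of the following holds.}
\begin{itemize}
\item[(i)] {\em $\rho_p(a)=0$ at some point $p$ of codimension $\le2$.}
\item[(ii)] {\em There is a prime divisor $D$, with generic point $p$, such that $I_a$ vanishes on $D$, the space $I_b|_D$ has dimension $\ge2$, and $\rho_p(a)=1$.}
\item[(iii)] {\em $\rho_o(a)=2$, and $I$ has at least two minimal generators of degree $\le a$.}
\end{itemize}

\pf If $I_b$ has a fixed divisor, (i) holds by $(2.1)$. Assume it has none. Let $U$ be the space of pairs $(u_1,u_2)$ of elements of $F$ of degrees $a,b$. If $I$ has only one minimal generator of degree $\le a$, we instead fix $u_1$ to be the corresponding basis element.

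A general pair defines a complete intersection, and by $(2.2)$, $\varphi(u_1,u_2)$ vanishes on one of its components. So there is an irreducible $\Sigma\subseteq(\PP^N\setminus Y)\times U$ of codimension $2$, dominating $U$, on which $f(u_1)$, $f(u_2)$ and $\varphi(u_1,u_2)$ all vanish. Let $p$ be the image in $\PP^N$ of its generic point.

The fibre $\Sigma_p$ lies in the linear space defined by $u_1(p),u_2(p)\in Z$, which has codimension $\varepsilon_p(a)+\varepsilon_p(b)$. Our assumptions give
\[
\operatorname{codim}p+\varepsilon_p(a)+\varepsilon_p(b)\ge2.
\]
So equality holds, $\Sigma_p$ is this whole linear space, and $\varphi_p(Z_a,Z_b)=0$. If $p$ has codimension $2$ we get (i). If it has codimension $1$ we get (ii): were $I_b|_D$ one-dimensional, the condition $u_2(p)\in Z$ would be a linear equation over $k$, and $\Sigma$ could not dominate $U$. If $p=o$, then $u_1$ was not fixed, and we get (iii).

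\section{The rank function under liaison}

Put $\chi_Y(n)=\dim I_n-\dim R_{n-q-1}$, and let $\bar R=R/(x_0)$. The aim of this section is the following.

\st{Theorem 3.1.} {\em Let $Y,Y'$ be subcanonical schemes of codimension $3$ that are not} ACM. {\em Suppose they are evenly} CI-{\em linked, the deficiency modules of $Y'$ being those of $Y$ twisted by $-h$. Use primes for the invariants of $Y'$. Then there is a function $\Delta:{\mathbb Z}\to{\mathbb Z}$, zero for $n\ll0$, such that for all $n$ and all $p\notin Y\cup Y'$:}
\begin{itemize}
\item[a)] $q'=q+2h$.
\item[b)] $\rho'_p(n+h)=\rho_p(n)+\Delta(n)$.
\item[c)] {\em $G'_{n+h}(p)$ is constant if and only if $G_n(p)$ is.}
\item[d)] $\chi_{Y'}(n+h)-\chi_Y(n)=\sum_{i\le n}\Delta(i)\dim\bar R_{n-i}$.
\end{itemize}

We will extend the modules $F_2$ to vector bundles on a blow-up of $\Spec R$, compatibly with links, and read off the rank functions on the fibre over the vertex.

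Let $\LL$ be the set of all ideals of $R$, homogeneous or not, obtained from $I_Y$ by finitely many links. By \eqref{cone}, the module $F_2$ of each of them is locally free off the vertex and is not free at the vertex. So they all lie in $\mm$, and none is Cohen--Macaulay there. Let $J\subseteq\mm$ be their sum. It is homogeneous, since $k^*$ preserves $\LL$. Let $B\to\Spec R$ be the blow-up of $J$, with its action of ${\mathbb G}_m$, and let $\JJ=J\OO_B$.

Let $\FF$ be a frame of a member of $\LL$. A {\em family} for $\FF$ is a frame over some $R[T]=R[T_1,\dots,T_l]$, with terms $F_i\otimes R[T]$, that specializes to $\FF$ at $T=0$ and to a frame of a member of $\LL$ at a general point of $k^l$. In a family the entries of $f$ lie in $J[T]$. So do those of $\tau$, because by \eqref{cone} the entries of $\tau\circ\wedge^3\alpha$ lie in $J$ for general constant $T$ and $\alpha$.

Fix a closed point $y\in B$. Let $\Lambda=\OO_{B,y}$, and let $z$ generate $J\Lambda$. A {\em lattice} is a free $\Lambda$-submodule $\Gamma$ of $F_2\otimes\Lambda[1/z]$ with $\Gamma[1/z]=F_2\otimes\Lambda[1/z]$. We suppress extensions of scalars from the notation.

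\st{Definition.} A lattice $\Gamma$ is {\em admissible} if there is a family for $\FF$ with the following properties.
\begin{itemize}
\item[(A1)] Over $\Lambda[T]$ we have $d_2\Gamma\subseteq F_1$, $d_3F_3\subseteq z\Gamma$ and $c(\wedge^2F_1)\subseteq z\Gamma$.
\item[(A2)] The complex
\begin{equation}\label{model}
0\to F_3\xrightarrow{d_3/z}\Gamma\xrightarrow{d_2}F_1\xrightarrow{f/z}\Lambda[T]
\end{equation}
reduces modulo $\mm_\Lambda$ to a resolution of $k[T]/\bar I$, where $\bar I$ is either the unit ideal, or of height $3$ and generically a complete intersection.
\end{itemize}

Note that a polynomial in $\Lambda[T]$ that is nonzero modulo $\mm_\Lambda$ is a nonzerodivisor modulo every power of $z$.

\st{Lemma 3.2.} {\em If $\Gamma$ is admissible for $\FF$, then $\Gamma'=z^{-1}(\Gamma^*\oplus K^*)$ is admissible for any link $\FF^\alpha$.}

\pf Add to $\alpha$ a matrix of new variables, and link the given family by the resulting map, still called $\alpha$. This gives a family for $\FF^\alpha$. The first two inclusions of (A1) are clear from \eqref{cone}.

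Identify $\Gamma'$ with $\Gamma^*\oplus K^*$ by multiplication by $z$. Then the complex \eqref{model} for $\Gamma'$ is the cone \eqref{cone} formed from the complex \eqref{model} for $\Gamma$, using $c/z$, $\tau/z$ and $g/z$. Modulo $\mm_\Lambda$, the entries of $g/z$ are generic combinations of the generators of $\bar I$. So they form a regular sequence, and they generate $\bar I$ at its minimal primes. This gives (A2).

It remains to show that $c'$ takes values in $z\Gamma'$. First, $\mu(F_1\otimes\Gamma)\subseteq F_3$. Indeed, $(d_3/z)\mu$ takes values in $\Gamma$ by \eqref{mu}, and some maximal minor of $d_3/z$ is nonzero modulo $\mm_\Lambda$.

Let $u\in F_1$ be the first column of $\alpha$, and let $\kappa\in\wedge^2K^*$ satisfy $f'(\kappa)=g_1=f(u)$. Given $v=(\nu,\beta)\in F_3^*\oplus\wedge^2K^*$, put $\sigma=\nu\mu(u,\cdot)$. This lies in $F_2^*$ and in $\Gamma^*$, and $\sigma d_3=g_1\nu$. Therefore
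\[
g_1v-f'(v)\kappa-d_2'(\sigma,0)
\]
is an element of $\wedge^2K^*$ killed by $f'$. By exactness of the Koszul complex it lies in $d_2'(K^*)$. Hence $c'(\kappa\wedge v)\in\Gamma^*\oplus K^*=z\Gamma'$. Finally, \eqref{tau} gives
\[
g_1c'(v\wedge w)=d_3'\tau'(\kappa\wedge v\wedge w)+f'(v)c'(\kappa\wedge w)-f'(w)c'(\kappa\wedge v)\in z^2\Gamma'.
\]
Since $g_1/z$ is nonzero modulo $\mm_\Lambda$, we get $c'(v\wedge w)\in z\Gamma'$.

\st{Lemma 3.3.} {\em A frame has at most one admissible lattice at each closed point of $B$. After adding enough trivial summands, it has one at every closed point. These lattices are then the stalks of a vector bundle $\GG$ on $B$, which is ${\mathbb G}_m$-equivariant if the frame is graded.}

\pf Cover $B$ by finitely many open sets, on each of which $\JJ$ is generated by an element $z$ of some $I_0\in\LL$. Consider first a frame of $I_0$, with $f(u)=z$. Put
\[
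\Gamma_0=z^{-1}\bigl(d_3F_3+c(u\wedge F_1)\bigr).
\]
Over $\Lambda$, the map $z^{-1}c(u\wedge\cdot)$ is a section of $d_2$ over $\ker f$. So $\Gamma_0$ is a lattice for which \eqref{model} is split exact. By \eqref{tau} it satisfies (A1), so it is admissible, with no variables $T$. Any admissible lattice contains $\Gamma_0$. It also makes \eqref{model} split exact at $T=0$, since $f/z$ is surjective there. So it equals $\Gamma_0$.

Now take any frame, and link it to a frame of $I_0$. By $(3.2)$ an admissible lattice determines, and is determined by, the lattice $\Gamma_0$ at the end of the chain. This proves uniqueness. The lattices $\Gamma_0$ are given by one formula on the whole open set, so the admissible lattices, when they exist, form a vector bundle.

Linking in the opposite direction gives a frame of our ideal that has admissible lattices on this open set. Admissibility survives the addition of a trivial summand: add $\Lambda$ to the lattice for a summand of $d_2$, and $z^{-1}\Lambda$ for a summand of $d_3$. Since the cover is finite, this proves existence. Equivariance follows from uniqueness.

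\bigskip
Call a graded frame {\em good} if it has admissible lattices everywhere. For a good frame, let $P$ be the image in $\Hom_R(F_2^*,k)$ of those elements of $F_2$ that are sections of $\JJ\GG$. It is a graded vector space, and its formation commutes with direct sums of pairs $(F_2,\GG)$. The pair $(R,\OO_B)$ gives $P=0$, and the pair $(R,\JJ^{-1})$ gives $P=k$.

\st{Lemma 3.4.} {\em For a good frame of the subcanonical scheme $Y$:}
\begin{itemize}
\item[a)] {\em There is an exact sequence $0\to L\otimes\JJ^{-1}\to\GG\xrightarrow{\iota}\EE\to0$, where $\EE$ is a subbundle of $W\otimes\OO_B$.}
\item[b)] {\em $P$ is the image of $d_3F_3$.}
\end{itemize}

\pf Fix $y$ and a family as in the definition of admissibility. Adjoining more variables, let $\eta_T$ be $\eta$ plus a generic element of $F_3^*$. Let $C$ be the quotient of the canonical module of the family by $\eta_T$.

Let $\Sigma\subseteq\Spec R[T]$ be the closure of the part of $\Supp C$ not lying over the vertex. Off the vertex the family is Cohen--Macaulay of codimension $3$. So by $(1.1)$ each component of $\Sigma$ has dimension at least $N+1+l-4\ge l+1$. If $\Sigma$ met the locus $T=0$, it would do so in positive dimension. But $C/(T)C=\Omega/R\eta$ has finite length. Hence
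\begin{equation}\label{miss}
\Sigma\cap\{T=0\}=\emptyset.
\end{equation}

a) Let $\omega$ be the cokernel of $(d_3/z)^*:\Gamma^*\to F_3^*$. We claim that $\eta_T$ generates $\omega$ at the point $(y,T=0)$. Suppose not. Choose a local homomorphism from $\Lambda$ to a discrete valuation ring $\Lambda_1$ with residue field $k$, in which $z\ne0$. Extend scalars to $\Lambda_1[T]$ and localize at the origin of the closed fibre. By (A2), the complex \eqref{model} resolves a Cohen--Macaulay ring of codimension $3$, with canonical module $\omega$. By $(1.1)$, the support of $\omega/\eta_T$ has a component of codimension $\le4$.

On the other hand, $\bar I$ is generically a complete intersection and $\eta_T$ is generic. So this support meets the closed fibre in codimension $\ge4$ within that fibre, and our component is not contained in the closed fibre. At its generic point $z$ is invertible, so this point maps into $\Supp C$, off the vertex. Specializing to the origin contradicts \eqref{miss}. This proves the claim.

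The claim says that $d_3/z:L\to\Gamma$ is split injective at $(y,0)$. Divide \eqref{model} by $L$, reduce modulo $\mm_\Lambda$, localize at $T=0$, and apply $(1.2)$. We find that $\iota:\Gamma/z^{-1}d_3L\to W$ is injective on the fibre at $y$. This proves a).

b) Take $y$ over the vertex, and specialize the family at a general point of $k^l$. By \eqref{miss}, Lemma 1.3 applies to the resulting frame. Denote its maps by $\tilde d_3,\tilde c,\tilde f$. Since $\bar I\ne0$, the map $\tilde f/z$ is surjective. So, as in $(3.3)$, $z\Gamma$ is spanned by the images of $\tilde d_3$ and $\tilde c$.

By $(1.3b)$, any $\sigma\in F_2^*$ with $\sigma\tilde d_3F_3\subseteq\mm$ maps $z\Gamma$ into $\mm_\Lambda$, and hence annihilates $P$. Thus $P$ is contained in the image of $\tilde d_3F_3$. It contains the image of $d_3F_3$ by (A1). Each of these images has dimension equal to $\rank F_3$ minus the number of generators at $\mm$ of the corresponding canonical module. By $(1.3a)$ the two numbers are equal, which proves b).

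\bigskip\noindent
{\em Proof of Theorem $3.1$.} Start with a good frame of $Y$ and follow the given links. By $(3.2)$ we reach a good frame of $Y'$.

Consider a double link, given by $K_1$ and $K_2$, whose regular sequences have degree sums $D_1$ and $D_2$. After twisting by $D_2-D_1$, it replaces $F_1,F_2,F_3$ and $\GG$ by
\[
F_1\oplus K_2(D_2-D_1),\qquad F_2\oplus K_1\oplus K_2^*(-D_1),\qquad F_3\oplus K_1^*(-D_1),
\]
and $\GG\oplus K_1\oplus\bigl(K_2^*(-D_1)\otimes\JJ^{-1}\bigr)$. So there are graded free modules $A_i$ with
\[
F_1'(h)=F_1\oplus A_1,\qquad F_2'(h)=F_2\oplus A_2\oplus A_3,\qquad F_3'(h)=F_3\oplus A_4,
\]
\[
\GG'(h)=\GG\oplus A_2\oplus(A_3\otimes\JJ^{-1}),\qquad P'(h)=P\oplus(A_3\otimes k).
\]
Moreover $A_3$ and $A_4$ have the same rank, and the sum of the degrees of the generators of $A_4$ exceeds that of $A_3$ by $h$.

For a graded module, write $[\,\cdot\,]\in{\mathbb Z}[\zeta^{\pm1}]$ for the polynomial counting its minimal generators by degree. Let $M=H^1_*(\II_Y)$ and $Q=[M](\zeta^{-1})$. By $(3.4b)$ and $(1.3a)$,
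\[
[F_3]-[P]=\zeta^{q+1}(1+Q),\qquad [F_3']-[P']=\zeta^{q'+1}(1+\zeta^{-h}Q).
\]
Hence
\[
\zeta^{q'+1-h}-\zeta^{q+1}+(\zeta^{q'+1-2h}-\zeta^{q+1})Q=[A_4]-[A_3].
\]
Differentiating at $\zeta=1$ gives $(q'-q-2h)(1+Q(1))=0$. This proves a).

Since $[L]=[P]+\zeta^{q+1}Q$, and similarly for $Y'$, we now get $[L'(h)]=[L]+[A_3]$. By $(3.4a)$,
\begin{equation}\label{K}
\EE'(h)=\EE+A_2\otimes\OO_B
\end{equation}
in the Grothendieck group of equivariant vector bundles on $B$. In the same way, $E'(h)$ has the Hilbert function of $E\oplus A_2$. Let $\Delta(n)$ be the number of generators of $A_1$ of degree $\le n$, minus the corresponding number for $A_2$. Since $\chi_Y$ is the Hilbert function of $F$ minus that of $E$, we get d).

Now let $p\notin Y\cup Y'$. The line $\Spec k(p)[t]\to\Spec R$ through $p$ lifts equivariantly to $B$. Its origin maps to a fixed point $\bar p$ lying over the vertex. The pullback of $\EE$ is a graded subbundle of $W\otimes k(p)[t]$ whose fibre at $t=1$ is $E(p)$. Its fibre at $t=0$ is therefore $\bigoplus_nG_n(p)$. Comparing graded dimensions in \eqref{K} and using \eqref{dim} gives b).

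Finally, the closure of $\bar p$ is a projective variety fixed pointwise by ${\mathbb G}_m$. On it, the part of $\EE$ of degree $n$ is a subbundle of a trivial bundle, and its fibre at $\bar p$ gives $G_n(p)$. So $G_n(p)$ is constant if and only if the determinant of this subbundle is trivial. By \eqref{K} the determinants for $\EE$ and $\EE'(h)$ agree. This proves c).

\section{Complete intersection biliaison}

\st{Proposition 4.1.} {\em In the situation of $(3.1)$, if $Y$ admits no strictly descending} CI-{\em biliaison, then $\Delta(n)\ge0$ for all $n$.}

\pf In this proof we shift the indices for $Y'$ by $h$. Thus $I'=I_{Y'}(h)$, the integer $s'$ is the least degree in $I'$, and $\rho'_p=\rho_p+\Delta$. The rule \eqref{gen} holds for $\rho'_o$ with the integers $s'$ and $q$. Put $t=q+1-s'$. For $n\le q/2$, we have $\rho_o'(n)=0$ exactly when $n\ge t$. Since $s'+h\ge1$, we have $t\le q+h$. So $(3.1d)$ reads
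\begin{equation}\label{hilb}
\chi_Y(n)=-\sum_{i\le n}\Delta(i)\dim\bar R_{n-i}\qquad\text{if $n\le t$ and $n<s'$.}
\end{equation}

Let $S=\{n\le q/2\mid\Delta(n)<0\}$. By symmetry it is enough to show that $S$ is empty. Suppose it is not, and let $a=\max S$, $b=q-a$.

\medskip
{\em Step $1$. Every $n\in S$ satisfies $n\ge s$.} Otherwise $\rho_o(n)=1$ and $\rho_o'(n)=0$, so $t\le n$. By \eqref{gen}, $\Delta(i)=0$ for $i<t$ and $\Delta(t)=-1$. Then \eqref{hilb} gives $\chi_Y(t)=1$, which is impossible since $I_t=0$.

So $(2.3)$ applies to $a$. Case (i) cannot occur, because $\rho_p(a)>\rho_p'(a)\ge0$.

\medskip
{\em Step $2$. Case} (ii) {\em cannot occur.} In that case $a<b$ and $\rho_p'(a)=0$, so $I'_b$ vanishes on $D$. By $(2.1)$ and $(3.1c)$, $\rho'_p(a+1)=0$ and $G_{a+1}(p)$ is constant.

If $I_{b-1}$ did not vanish on $D$, we would have $a+1\le b-1$ and $\rho_p(a+1)\ge1$, so $a+1\in S$. Hence $I_{b-1}$ vanishes on $D$. Since $\varphi_p(V_a,Z_b)=0$, the intersection of $G_{a+1}(p)$ with the summand $(V_b/V_{b-1})^*$ is the line spanned by $f$. This line is defined over $k$, so the generators of degree $b$ are proportional on $D$. Thus $\dim I_b|_D=1$, contrary to (ii).

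\medskip
{\em Step $3$. Case} (iii) {\em determines the first two generators of $I$.} We now have $\rho_o(a)=2$. So $\rho_o'(a)\le1$, that is, $a<s'$. If $\rho_o(n)\ge3$ for some $s\le n\le a$, then $\Delta(n)\le-2$. So $\rho_p(n)\ge2$ at all points of codimension $\le2$, and none of the cases of $(2.3)$ holds for $n$. Therefore $\rho_o(n)=2$ for $s\le n\le a$, while $\rho_o(n)=1$ for $n<s$.

It follows that, for $n\le a$, $-\Delta(n)$ counts how many of the integers $s,t$ are $\le n$. By \eqref{hilb},
\[
\dim I_n=\dim R_{n-s}+\dim R_{n-t}\qquad\text{for } n\le\min(a,t).
\]
If $t>a$, there is only one generator of degree $\le a$, contrary to (iii). So $s\le t\le a$, and $F$ has exactly two basis elements $u_1,u_2$ of degree $\le t$. Their degrees add up to $s+t\le q$.

\medskip
{\em Step $4$. The pair $u_1,u_2$ satisfies condition $2)$ of $(2.2)$.} Every $n$ with $t\le n\le q/2$ lies in $S$, so $a=\lfloor q/2\rfloor$. By symmetry $\Delta=-2$ on the interval $[t,q-t]$. Since $I'_{q-t}=0$, each $\rho_p'$ vanishes on this interval. So $\rho_p=2$ there, for every $p\notin Y\cup Y'$.

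Let $t<n\le q-t$. By \eqref{dim}, the spaces $G_n(p)$ form a subbundle of a trivial bundle on $\PP^N\setminus(Y\cup Y')$. For $Y'$, the module $W'$ has no basis element in the corresponding degree. So $G_n(o)$ is constant by $(3.1c)$, and hence $G_n(p)$ is the same subspace for all $p$. At $o$ it maps onto $V_n/V_{n-1}$, because $f(V_{n-1})\ne0$ and $\varphi_o(Z_n,Z_{q-n})=0$. It therefore does so at every $p$.

Consequently $V_{q-t}$ is spanned by $V_t$ together with vectors $u\in Z$ satisfying $\varphi_p(u,Z_t)=0$. Suppose $f(u_1)$ and $f(u_2)$ vanish at $p$. Then $f(V_{q-t})=0$, and
\[
2=\rho_p(t)=\rank(\varphi_p|_{V_t\times V_t}).
\]
So $\varphi_p(u_1,u_2)\ne0$. By $(2.2)$, $Y$ admits a strictly descending CI-biliaison, which is the required contradiction.

\bigskip
The next statement is due to Migliore and Nagel \cite{MN}. We include a proof, since it follows quickly from $(2.3)$.

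\st{Proposition 4.2.} {\em A nonlinear} AG {\em scheme $Y$ of codimension $3$ admits a strictly descending} CI-{\em biliaison to an} AG {\em scheme.}

\pf For a complete intersection, replace a nonlinear equation by a general linear form. Otherwise, by $(1.2)$, $E$ is the graph of a nonzero map $F^*(-q-1)\to F$ with entries in $\mm$. In particular $2s\le q$. Moreover $G_n(p)$ is the summand $(V_{q+1-n}/V_{q-n})^*$ for all $n$ and $p$. By \eqref{dim}, $\rho_p(s)=\rho_o(s)\ge2$ for all $p$, which excludes (i) and (ii) of $(2.3)$ for $a=s$. In case (iii), $G_s(o)$ would project onto $Z_s\ne0$, which is also false. So $(2.2)$ applies. The resulting scheme is subcanonical and ACM, hence AG.

\bigskip\noindent
{\em Proof of the Theorem.} If the subcanonical members are ACM, then by $(4.2)$ they descend to linear varieties, which are the minimal members. The biliaisons of $(2.2)$ lower $m$ by twice their height. For a complete intersection, lowering the degree of one equation lowers $m$ by the same amount, so in this class the number $h$ of part c) is a positive half-integer or integer, and there are no deficiency modules to shift.

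Now suppose the class is not ACM. Let $Y,Y'$ be subcanonical members that admit no strictly descending CI-biliaison. Applying $(4.1)$ in both directions gives $\Delta=0$. So $\chi_{Y'}(n+h)=\chi_Y(n)$ for all $n$. For $n\gg0$, the coefficient of $n^{N-1}$ in $\chi_Y(n)$ is $(q+1)/(N-1)!$. Hence $q'=q$, and $h=0$ by $(3.1a)$. Thus $Y$ and $Y'$ have the same $m$, the same Hilbert function and the same deficiency modules.

By $(2.2)$, any subcanonical member descends through subcanonical schemes, with strictly decreasing degree, to one that admits no further descent. All of these have the same degree, so they are exactly the minimal members. This proves a), b) and the first half of c). The second half follows from $(3.1a)$, and here $h$ is an integer.

\st{Example 4.3.} By $(2.2)$, a subcanonical curve in $\PP^4$ is minimal if it lies on no complete intersection surface of type $(a,b)$ with $a+b\le m+4$. This applies to two skew lines $L_1,L_2$, to an elliptic curve lying on at most one quadric, and to a projected canonical curve lying on no quadric. A general curve $L_1+L_2+H$ on a smooth quartic Del Pezzo surface is an elliptic sextic, one step above the minimal curve $L_1\cup L_2$.

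\st{Problem 4.4.} We have not proved that a minimal subcanonical scheme has least degree among {\em all} members of its class, although by part b) no single CI-biliaison lowers its degree. Nor have we proved that the minimal members form an irreducible family. Are these statements true?

\section{Higher codimension}

We end by showing that codimension $3$ is necessary, even for AG schemes in the class of a linear variety. The example was suggested by the relation between Gorenstein ideals with seven generators and the root system $E_7$ (see \cite{CGNW}). It is a special scheme, and we make no claim about the general member of its Hilbert scheme.

\st{Proposition 5.1.} {\em For every $r\ge4$ and $N\ge r$, there is an} AG {\em subscheme of $\PP^N$ of codimension $r$ and degree $44$, in the} CI-{\em biliaison class of a linear variety, that admits no strictly descending} CI-{\em biliaison.}

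\pf First let $r=4$. Use four of the coordinates, $x,y_1,y_2,y_3$, with indices taken modulo $3$. Let $\beta$ be a general linear form in the $y_i$, and let $\ell,\sigma,\pi$ be their elementary symmetric functions of degrees $1,2,3$. Put
\[
u_i=y_i^2(y_{i-1}-\beta),\qquad v_i(T)=y_i(T-y_iy_{i+1}),\qquad w(T)=T^2-\sigma T+\pi(\ell-\beta).
\]
Let $t=x^2-x\beta$ and $\tilde w=w(t)+x(\beta t-\pi)$. For each $i$,
\begin{equation}\label{id}
\tilde w=(t-y_iy_{i+1})(x^2-\sigma+y_iy_{i+1})+y_iy_{i+1}(y_{i-1}-\beta)(y_{i-1}-x).
\end{equation}
The $u_i$ vanish simultaneously only where $y_1=y_2=y_3=0$. The $v_i(t)$ also form a regular sequence. So the ideals
\begin{align*}
I_0&=(x,\ y_i),& I_1&=(y_i^2,\ ty_i,\ \pi-xt),\\
I_2&=(u_i,\ v_i(t),\ \tilde w),& I_3&=(u_i,\ v_i(x^2),\ w(x^2)),
\end{align*}
where $i=1,2,3$, all have height $4$.

Suppose $I$ is Gorenstein with last shift $e$, and $X$ is a complete intersection of height $3$ in $I$ with degree sum $d$. Then $\Hom(I/I_X,R/I_X)$ is generated by $1$ and by any element of degree $d-e$ not in $R/I_X$. As in $(2.2)$, if a nonzerodivisor $\psi$ is one of a pair of generators of this module, then it carries $I$ to a Gorenstein ideal. We apply this three times.

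On $X=(y_i^2)$, the element $t-\pi/x$ has degree $6-4=2$ and carries $I_0$ to $I_1$. So $I_1$ is Gorenstein with $e=8$.

On $X=(v_i(t))$, the $2\times2$ minors of
\[
\begin{pmatrix}y_1^2&y_2^2&y_3^2&\pi-xt\\ u_1&u_2&u_3&\tilde w\end{pmatrix}
\]
vanish. This follows from \eqref{id} and from $y_1v_2-y_2v_1=y_1y_2^2(y_1-y_3)$ and its cyclic permutations. So the ratio of the rows is a nonzerodivisor of degree $9-8=1$ carrying $I_1$ to $I_2$. If it were a linear form $\lambda$, then comparing terms in $x^2$ would give $u_i=\lambda y_i^2$ for all $i$, which is false. So $I_2$ is Gorenstein with $e=10$.

On $X=(u_i)$, put $\theta=(\beta(x^2-\sigma)+\pi)/\tilde w$, of degree $-1$. By \eqref{id}, $\theta v_i(t)=\beta y_i$. So $1+x\theta$ carries $v_i(t)$ to $v_i(x^2)$, and it carries $\tilde w$ to $w(x^2)$. Thus $I_3$ is Gorenstein with $e=10$. It lies in the class of $I_0$ and has degree $1+2\cdot8+27=44$.

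A strictly descending CI-biliaison of $I_3$ needs $d<10$. So $X$ is defined by three cubics in the span of the $u_i$ and $v_i(x^2)$. The biliaison must be given by the homomorphism $\psi$ of degree $-1$, which is unique up to a scalar. All the equations lie in $k[x^2,y_1,y_2,y_3]$, over which $R$ is flat, so $\psi$ is defined over this ring. Every cubic of this ring lies in the prime $(y_1,y_2,y_3)$. Hence this prime is a minimal prime of $X$, and it contains $\psi(w(x^2))$ but not $w(x^2)$. So $\psi$ is a zerodivisor, and there is no such biliaison.

For $r>4$, add $r-4$ further coordinates to each ideal. The last shift of $I_3$ becomes $r+6$. A regular sequence of length $r-1$ with smaller degree sum must consist of $r-4$ linear forms and three cubics, and the same argument applies.

\end{document}
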